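\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bD}{\mathbf D}
\newcommand{\cH}{\mathcal H}
\newcommand{\shO}{\mathscr O}
\newcommand{\Dmod}{\mathscr D}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\HRH}{HRH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IC}{IC}

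\begin{document}

\title[The HRH level via the monodromy filtration]{The Hodge Rational Homology Level of a Local Complete Intersection via the Monodromy Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks, Olano and Raychaudhury showed that the unipotent Verdier specialization along a local complete intersection $Z$ gives lower bounds for $\HRH(Z)$ and for the integral spectrum of $Z$. We give a short proof of their theorem. It replaces restriction to the zero section, and the $V$-filtration in higher codimension, by the symmetry of the monodromy filtration. The argument works at each point of the normal bundle, and so it also yields their theorems on isolated singularities and on hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

A local complete intersection $Z$ of pure dimension $d$ is a rational homology manifold exactly when the mixed Hodge module $\QQ^H_Z[d]$ is pure. The invariant $\HRH(Z)$ of \cite{DOR1}, studied in an equivalent form in \cite{PP}, uses the Hodge filtration to measure the failure of this purity. This note gives a simpler proof of the main theorem of \cite{DOR2}, which compares $\HRH(Z)$ with the Verdier specialization.

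Let $X$ be a smooth connected complex variety of dimension $n$. Working locally, suppose that $Z\subseteq X$ is cut out by a regular sequence $f_1,\dots,f_r$, so that $d=n-r$. On $X\times\Aff^r$ there is an exact sequence of mixed Hodge modules
\[
0\to L\to S\to Q\to 0,\qquad L=\QQ^H_{Z\times\Aff^r}[n],
\]
where $S$ is the unipotent Verdier specialization of $\QQ^H_X[n]$ along $Z$. We construct it in \S\ref{sub-inv}. In \cite{DOR2} the modules $S$ and $Q$ are written $\Sp_Z(\shO_X)^\ZZ$ and $Q^\ZZ$.

Let $p(Q,F)$ be the least $p$ with $F_pQ\neq0$. For $x\in Z$, let $p(Q_x,F)$ be the least $p$ such that $F_pQ$, viewed as a sheaf on $X$, has non-zero stalk at $x$. Let $\Sp_{\min,\ZZ}(Z,x)$ be the least integer occurring in the reduced spectrum of \cite{DMS}. The minimum of the empty set is $+\infty$.

\begin{introthm}[{\cite[Thm.~B]{DOR2}}]\label{thm-main}
For every $x\in Z$,
\begin{enumerate}
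\item $p(Q,F)+n-1\le\HRH(Z)$;
\item $p(Q_x,F)+n+1\le\Sp_{\min,\ZZ}(Z,x)$.
\end{enumerate}
\end{introthm}

The proof of (1) in \cite{DOR2} applies $\sigma^!$ to the sequence above, where $\sigma$ is the zero section. It identifies $\sigma^!S$ with local cohomology, and $\sigma^!L\to\sigma^!S$ with the Poincar\'e duality morphism of $Z$. It then controls the Hodge filtration of $\sigma^!Q$ by the theorem of \cite{CD,CDS} on filtered Koszul complexes for the $V$-filtration in codimension $r$.

We need none of these steps. The module $L$ has weights $\le n$, while the weights of $S$ are symmetric about $n$. So for $j\ge1$ the logarithm of monodromy gives
\begin{equation}\tag{$*$}\label{eq-key}
(\Gr^W_{n-j}L)(-j)\hookrightarrow(\Gr^W_{n-j}S)(-j)
\xleftarrow[\ \sim\ ]{N^j}\Gr^W_{n+j}S
\xrightarrow{\ \sim\ }\Gr^W_{n+j}Q .
\end{equation}
The modules on the left determine $\HRH(Z)$, and (1) follows by comparing the first Hodge indices at the two ends.

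This comparison can be made at any point $\xi$ over $x$, in particular at the general point where the spectrum is computed. For an isolated singularity, the version of (2) at that point is an equality, and we obtain the next result at once. Its proof in \cite{DOR2} is a separate argument, based on the link invariants of \cite{FL} and a symmetry of the non-integral spectrum.

\begin{introcor}[{\cite[Thm.~C]{DOR2}}]\label{cor-iso}
If $x$ is an isolated singular point of $Z$, then
\[\Sp_{\min,\ZZ}(Z,x)-2\le\HRH_x(Z).\]
\end{introcor}

When $r=1$, nothing is lost in the comparison. Write $f=f_1$, let $b_{f,x}(s)$ be the local Bernstein--Sato polynomial, and let $\widetilde\alpha_{\ZZ,x}(f)$ be the least integer $a$ such that $-a$ is a root of $b_{f,x}(s)/(s+1)$. We write $p_x$ for the first index at which a Hodge filtration has non-zero stalk at $x$.

\begin{introcor}[{\cite[Thm.~A]{DOR2}}]\label{cor-hyp}
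If $r=1$, then for every $x\in Z$,
\[
\widetilde\alpha_{\ZZ,x}(f)-2\le\HRH_x(Z)=p_x(\varphi_{f,1}\QQ^H_X[n])+n-2\le\Sp_{\min,\ZZ}(Z,x)-2 .
\]
At an isolated singular point the last inequality is an equality.
\end{introcor}

\begin{remark*}
The closest precedent for \eqref{eq-key} is in \cite{DOR2} itself, where the last isomorphism is used to show that $Z$ is a rational homology manifold if $Q$ is pure of weight $n$. What we add is that this reasoning, with the Hodge filtration retained, proves Theorem~\ref{thm-main}(1) and Corollary~\ref{cor-iso}. Reading the weights of a special fiber from the monodromy filtration is an established technique of Saito's theory; see \cite{DS}, \cite[\S4.1]{MSS} and \cite[\S2]{KLS}.

For Theorem~\ref{thm-main}(2) we claim no new idea. The argument of \cite[Rmk.~1.3(iii)]{DMS} and \cite[Lem.~2.7]{Dir} is already short, and we write it out in full while keeping track of $\xi$. We do not treat the results of \cite{DOR2} on the hypersurface $\sum y_if_i$ or on Bernstein--Sato polynomials for $r>1$.
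\end{remark*}

\noindent\textbf{Plan of the paper.} Section~\ref{sec-prelim} lists the standard facts that we use and defines the invariants. Theorem~\ref{thm-main} is proved in \S\ref{sub-hrh} and \S\ref{sub-sp}, and the corollaries in \S\ref{sub-iso} and \S\ref{sub-hyp}. Section~\ref{sec-ex} works out one example.

\section{Preliminaries}\label{sec-prelim}

\subsection{Mixed Hodge modules}
We view Hodge modules on a singular variety as living on a smooth ambient variety, and use the same letter for a module and its underlying $\Dmod$-module. The Hodge filtration is indexed as for right $\Dmod$-modules. Thus for $T$ smooth, the filtration of $\QQ^H_T[\dim T]$ jumps at $-\dim T$. For a point $y$, put
\[p_y(M)=\min\{p\mid (F_pM)_y\neq0\}.\]
This does not depend on the ambient variety. For a complex, $p_y$ denotes the minimum over its cohomology modules.

Morphisms of mixed Hodge modules are strict for $F$ and $W$. Hence $\Gr^F$ and $\Gr^W$ are exact, $p_y$ does not decrease on passing to a subquotient, and
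\[
p_y(M)=\min_w p_y(\Gr^W_wM).
\]
For Tate twists, $p_y(M(j))=p_y(M)+j$. We use four further facts from the foundations of the theory.

\begin{itemize}
\item[(H1)] If $T$ is a local complete intersection of pure dimension $m$, then $\QQ^H_T[m]$ is a single mixed Hodge module, since it is dual to local cohomology along $T$, which lies in one degree. It has weights $\le m$, and $\Gr^W_m\QQ^H_T[m]=\IC^H_T$ \cite[\S4.5]{MHM}.

\item[(H2)] If $M$ is pure of weight $w$, a polarization gives $\bD M\cong M(w)$. For any complex $M$, the Grothendieck dual of $\Gr^F_{-p}\DR(M)$ is $\Gr^F_p\DR(\bD M)$ \cite[\S2.4]{MHP}.

\item[(H3)] The $*$-restriction of a module $M$ to the zero locus of a function $u$ is the complex $\mathrm{can}\colon\psi_{u,1}M\to\varphi_{u,1}M$ in degrees $-1,0$ \cite[Cor.~2.24]{MHM}. If $u$ is a coordinate, then by definition
\[F_p\psi_{u,1}M=F_{p-1}\Gr_V^1M,\qquad F_p\varphi_{u,1}M=F_p\Gr_V^0M.\]
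For general $u$ one first applies the graph embedding.

\item[(H4)] If $M|_{\{u\ne0\}}$ is pure of weight $m+1$, then the logarithm of monodromy induces isomorphisms of Hodge modules
\[N^j\colon\Gr^W_{m+j}\psi_{u,1}M\xrightarrow{\ \sim\ }(\Gr^W_{m-j}\psi_{u,1}M)(-j)\qquad(j\ge0).\]
Indeed, $\psi_{u,1}M$ depends only on $M|_{\{u\neq0\}}$, so we may take $M$ pure. The weight filtration is then the monodromy filtration by definition \cite[5.1.6]{MHP}.
\end{itemize}

\subsection{HRH level, specialization and spectrum}\label{sub-inv}
Composing the surjection $\QQ^H_Z[d]\to\IC^H_Z$ with its dual gives the Poincar\'e duality morphism
\[
\theta\colon\QQ^H_Z[d]\twoheadrightarrow\IC^H_Z\hookrightarrow\bD(\QQ^H_Z[d])(-d).
\]
Up to shift, $\Gr^F_{-p}\DR(\theta)$ is the map $\underline\Omega^p_Z\to\mathbb D_Z(\underline\Omega_Z^{d-p})[-d]$ of \cite{DOR1}, whose source and target vanish unless $0\le p\le d$. By definition, $\HRH(Z)\ge k$ if this map is a quasi-isomorphism for all $p\le k$. Asking for this only near $x$ defines $\HRH_x(Z)$, and $\HRH(Z)=\min_x\HRH_x(Z)$.

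The deformation of $X$ to the normal bundle of $Z$ is
\[
Y=\{(x,z,u)\in X\times\Aff^r\times\Aff^1\mid f_i(x)=uz_i\text{ for all }i\}.
\]
It is the union of $\{u\neq0\}\cong X\times\Gm$ and $\{u=0\}=Z\times\Aff^r$, so it is a complete intersection of dimension $n+1$. The Verdier specialization is the module of nearby cycles along $u$ (\cite[\S2.30]{MHM}, \cite[\S1.1]{DMS}; see also \cite{DMO}). Its unipotent part is therefore $S=\psi_{u,1}\QQ^H_Y[n+1]$. By (H1), both $\QQ^H_Y[n+1]$ and $L$ are modules, and the first restricts to $L[1]$ on $\{u=0\}$. So (H3) gives the exact sequence
\begin{equation}\label{eq-ses}
0\to L\to S\to Q\to0,\qquad Q=\varphi_{u,1}\QQ^H_Y[n+1].
\end{equation}
The morphism $u\colon Y\to\Aff^1$ is smooth along $Z_{\rm reg}\times\Aff^r$, so $Q$ is supported on $Z_{\rm sing}\times\Aff^r$.

\begin{remark}
This is the module $Q^\ZZ$ of \cite{DOR2}, because all embeddings $L\to S$ have the same image. Indeed, $Z$ is reduced, so the perverse sheaf underlying $Q$ has support of dimension $<n$. Its cohomology sheaves thus lie in degrees $>-n$, and $\operatorname{Hom}(L,Q)=0$. In any case, our proof of Theorem~\ref{thm-main} applies to the cokernel of any embedding, and it does not need $Z$ to be reduced.
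\end{remark}

Let $i_\xi$ be the inclusion of a general point $\xi\in\{x\}\times\Aff^r$. For $a\in\ZZ$ and a module $M$ on $X\times\Aff^r$, put
\begin{equation}\label{eq-ma}
m_a(M)=\sum_k(-1)^k\dim\Gr^F_{a-d-1}\cH^{k-r}i_\xi^*M .
\end{equation}
The coefficient of $t^a$ in the non-reduced spectrum of $Z$ at $x$ is $m_a(S)$, and the reduced spectrum is obtained by subtracting $(-1)^dt^{d+1}$ \cite[\S1.2]{DMS}. Since $i_\xi^*L=\QQ^H[n]$, the subtracted term is $\sum_a m_a(L)t^a$. As $m_a$ is additive in exact sequences,
\begin{equation}\label{eq-spmin}
\Sp_{\min,\ZZ}(Z,x)=\min\{a\in\ZZ\mid m_a(Q)\ne0\}.
\end{equation}

\section{Main Results}

\subsection{The bound for the HRH level}\label{sub-hrh}
For $j\ge0$ set $G_j=\Gr^W_{d-j}\QQ^H_Z[d]$. We first express $\HRH$ through these modules. The lemma is a form of \cite[Thm.~D(1)]{DOR1}, and we prove it from the definition. The module $K$ in the proof is the RHM-defect object of \cite{PP}.

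\begin{lemma}\label{lem-hrh}
We have $\displaystyle\HRH_x(Z)=d-1+\min_{j\ge1}\big(p_x(G_j)-j\big)$.
\end{lemma}

\begin{proof}
Let $C$ be the dual of the cone of $\theta$. By (H2), $\HRH_x(Z)\ge k$ if and only if $\Gr^F_p\DR(C)$ is acyclic at $x$ for all $p\le k$. If $p\le p_x(C)$, then at $x$ each complex $\Gr^F_p\DR(\cH^iC)$ reduces to its last term $\omega_X\otimes F_p\cH^iC$. This term is then the $i$-th cohomology of $\Gr^F_p\DR(C)$ at $x$. Hence $\HRH_x(Z)=p_x(C)-1$.

The kernel of $\theta$ is $K=W_{d-1}\QQ^H_Z[d]$ and its cokernel is $(\bD K)(-d)$. So the cohomology modules of $C$ are $\bD K$ and $K(d)$. Their weight graded pieces are $\bD G_j\cong G_j(d-j)$ and $G_j(d)$, for $j\ge1$. Therefore $p_x(C)=\min_{j\ge1}(p_x(G_j)+d-j)$.
\end{proof}

\begin{proposition}\label{prop-hrh}
For every $\xi\in\{x\}\times\Aff^r$, we have $p_\xi(Q)+n-1\le\HRH_x(Z)$.
\end{proposition}

\begin{proof}
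Let $j\ge1$ and apply the exact functor $\Gr^W$ to \eqref{eq-ses}. We get $\Gr^W_{n-j}L\hookrightarrow\Gr^W_{n-j}S$. We also get $\Gr^W_{n+j}S\cong\Gr^W_{n+j}Q$, because $\Gr^W_{n+j}L=0$ by (H1). Since $Y$ is smooth where $u\ne0$, (H4) applies to $S$ with $m=n$. This establishes \eqref{eq-key}, so $(\Gr^W_{n-j}L)(-j)$ is a subquotient of $Q$.

Now $\Gr^W_{n-j}L=G_j\boxtimes\QQ^H_{\Aff^r}[r]$, so
\begin{equation}\label{eq-prod}
p_\xi(\Gr^W_{n-j}L)=p_x(G_j)-r .
\end{equation}
Thus $p_\xi(Q)\le p_x(G_j)-j-r$ for all $j\geq 1$. By Lemma~\ref{lem-hrh}, the minimum of the right side is $\HRH_x(Z)-n+1$.
\end{proof}

\subsection{The bound for the spectrum}\label{sub-sp}
Let $\iota\colon E=\{x\}\times\Aff^r\hookrightarrow X\times\Aff^r$ be the inclusion of the fiber.

\begin{proposition}\label{prop-sp}
For general $\xi\in E$, we have $p_\xi(Q)+n+1\le\Sp_{\min,\ZZ}(Z,x)$. Equality holds if $Q$ is supported on $E$.
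\end{proposition}

\begin{proof}
Restriction to a coordinate hyperplane $\{v=0\}$ through $\xi$ does not decrease $p_\xi$. For a module $M$ this follows from (H3), as $F_p\psi_{v,1}M$ and $F_p\varphi_{v,1}M$ are subquotients of $F_pM$. For a complex it follows by truncation. Applying this to $n$ local coordinates centered at $x$ gives $p_\xi(\iota^*Q)\ge p_\xi(Q)$.

Near the general point $\xi$, the cohomology modules of $\iota^*Q$ are variations of mixed Hodge structure on the $r$-dimensional space $E$. On such a module, restriction to $\xi$ takes the fiber, places it in degree $-r$, and raises the Hodge indices by $r$. Hence
\[p_\xi(i_\xi^*Q)=p_\xi(\iota^*Q)+r\ge p_\xi(Q)+r.\]
By \eqref{eq-ma}, $m_a(Q)\neq0$ forces $a-d-1\ge p_\xi(Q)+r$. By \eqref{eq-spmin}, this is the inequality.

If $Q$ is supported on $E$, then $\iota^*Q$ is a single module and $p_\xi(\iota^*Q)=p_\xi(Q)$. Only $k=0$ contributes to \eqref{eq-ma}, so the first non-zero $m_a(Q)$ occurs at $a-d-1=p_\xi(Q)+r$.
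\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $\xi$ over $x$, the stalk $(F_pQ)_\xi$ is a localization of $(F_pQ)_x$. So
\[p(Q,F)\le p(Q_x,F)\le p_\xi(Q).\]
Part (1) follows from Proposition~\ref{prop-hrh} on taking the minimum over $x$. Part (2) follows from Proposition~\ref{prop-sp}.
\end{proof}

\subsection{Isolated singularities}\label{sub-iso}
Here the two propositions combine directly.

\begin{proof}[Proof of Corollary~\ref{cor-iso}]
Shrink $X$ so that $Z_{\rm sing}=\{x\}$. Then $Q$ is supported on $E$, and for general $\xi\in E$,
\[\Sp_{\min,\ZZ}(Z,x)-2=p_\xi(Q)+n-1\le\HRH_x(Z).\qedhere\]
\end{proof}

\subsection{Hypersurfaces}\label{sub-hyp}
Let $r=1$, and put $\Psi=\psi_{f,1}\QQ^H_X[n]$ and $\Phi=\varphi_{f,1}\QQ^H_X[n]$. The first step below uses the primitive decomposition as in \cite[\S4.1]{MSS}. The last is a standard manipulation of the functional equation; compare \cite[\S6]{MP}.

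\begin{proof}[Proof of Corollary~\ref{cor-hyp}]
\emph{The equality.} By (H1) and (H3), $\mathrm{can}\colon\Psi\to\Phi$ is surjective with kernel $\QQ^H_Z[d]$. We have $N=\mathrm{Var}\circ\mathrm{can}$, and the kernel of $\mathrm{Var}$ is $\cH^0_Z(\shO_X)=0$ \cite[Cor.~2.24]{MHM}. So $\QQ^H_Z[d]=\ker N$, and $G_j$ is the kernel of $N$ on $\Gr^W_{d-j}\Psi$. The Lefschetz decomposition given by (H4) therefore reads
\[
\Gr^W\Psi\cong\bigoplus_{0\le i\le j}G_j(-i),\qquad\text{whence}\qquad
\Gr^W\Phi\cong\bigoplus_{1\le i\le j}G_j(-i).
\]
So $p_x(\Phi)=\min_{j\ge1}(p_x(G_j)-j)$, and Lemma~\ref{lem-hrh} gives $\HRH_x(Z)=p_x(\Phi)+n-2$.

\emph{The spectrum.} The open set $\{z\neq0\}\subseteq Y$ is isomorphic to $X\times\Gm$, so it is smooth of dimension $n+1$. Apply the equality just proved to the function $u$ on this set. For general $\xi\in E$ we get
\[p_\xi(Q)+n-1=\HRH_\xi(Z\times\Aff^1)=\HRH_x(Z),\]
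where the second equality follows from Lemma~\ref{lem-hrh} and \eqref{eq-prod}. Proposition~\ref{prop-sp} now gives $\HRH_x(Z)\le\Sp_{\min,\ZZ}(Z,x)-2$, with equality at an isolated singular point.

\emph{The Bernstein--Sato polynomial.} Shrink $X$ so that $b_f=b_{f,x}$, and write $b_f(s)=(s+1)\widetilde b(s)$. The graph embedding module is $B=\bigoplus_{m\ge0}\shO_X\partial_t^mf^s\subseteq\shO_X[f^{-1},s]f^s$, where $s=-\partial_tt$ and
\[\partial_t^mf^s=(-1)^ms(s-1)\cdots(s-m+1)f^{s-m}.\]
The summands with $m\le k$ form $F_{k-n}B$, and $F_p\Phi=F_p\Gr_V^0B$. Put $c_m(s)=\prod_{i=1}^m\widetilde b(s-i)$. Using the functional equation $m$ times gives
\[
c_m(s)\,\partial_t^mf^s=(-1)^m\,b_f(s-1)\cdots b_f(s-m)\,f^{s-m}\in\Dmod_X[s]f^s\subseteq V^{>0}B .
\]
The last inclusion holds because the roots of $b_f$ are negative \cite{Kas}. As $c_m$ divides $c_k$ for $m\le k$, the operator $c_k(s)$ kills $F_{k-n}\Phi$. If $0\le k<\widetilde\alpha_{\ZZ,x}(f)$, then $c_k(0)\ne0$. Since $s$ is nilpotent on $\Gr_V^0B$, the operator $c_k(s)$ is then invertible there, and $F_{k-n}\Phi=0$. Hence $\widetilde\alpha_{\ZZ,x}(f)\le p_x(\Phi)+n$.
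\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Ordinary double points}
The following case, also computed in \cite{DOR2}, illustrates the shifts and shows that the constants in Propositions~\ref{prop-hrh} and~\ref{prop-sp} are optimal.

\begin{example}
Let $f=x_1^2+\dots+x_{2m}^2$, so that $n=2m$ and $d=2m-1$. The module $\Phi$ is the Hodge structure $\QQ(-m)$ placed at the origin. By \S\ref{sub-hyp}, $G_1=\QQ(1-m)$ and $G_j=0$ for $j\ge2$. Lemma~\ref{lem-hrh} gives
\[\HRH(Z)=(2m-2)+(1-m)-1=m-2.\]
For general $\xi$ over the origin, $p_\xi(Q)=-m-1$, and $p_\xi(Q)+n+1=m$ is the unique spectral number of $f$.
\end{example}

\begin{thebibliography}{DOR26}

\bibitem[CD23]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. \textbf{29} (2023); arXiv:2111.04622.

\bibitem[CDS23]{CDS} Q.~Chen, B.~Dirks and M.~Saito, \emph{Verdier specialization and restrictions of Hodge modules}, arXiv:2304.13644.

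\bibitem[DMS11]{DMS} A.~Dimca, Ph.~Maisonobe and M.~Saito, \emph{Spectrum and multiplier ideals of arbitrary subvarieties}, Ann. Inst. Fourier \textbf{61} (2011); arXiv:0705.4197.

\bibitem[DS12]{DS} A.~Dimca and M.~Saito, \emph{Vanishing cycle sheaves of one-parameter smoothings and quasi-semistable degenerations}, J. Algebraic Geom. \textbf{21} (2012); arXiv:0810.4896.

\bibitem[Dir23]{Dir} B.~Dirks, \emph{Some applications of microlocalization for local complete intersection subvarieties}, arXiv:2310.15277.

\bibitem[DMO25]{DMO} B.~Dirks, L.~Maxim and S.~Olano, \emph{Hirzebruch--Milnor classes of local complete intersections, minimal exponent, and applications to higher singularities}, arXiv:2502.06537.

\bibitem[DOR25]{DOR1} B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\QQ$-homology manifolds I: General case}, arXiv:2501.14065.

\bibitem[DOR26]{DOR2} B.~Dirks, S.~Olano and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\QQ$-homology manifolds II: Local complete intersections}, arXiv:2607.25861.

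\bibitem[FL24]{FL} R.~Friedman and R.~Laza, \emph{The higher Du Bois and higher rational properties for isolated singularities}, J. Algebraic Geom. \textbf{33} (2024).

\bibitem[Kas76]{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[KLS22]{KLS} M.~Kerr, R.~Laza and M.~Saito, \emph{Deformation of rational singularities and Hodge structure}, Algebr. Geom. \textbf{9} (2022); arXiv:1906.03917.

\bibitem[MSS20]{MSS} L.~Maxim, M.~Saito and J.~Sch\"urmann, \emph{Spectral Hirzebruch--Milnor classes of singular hypersurfaces}, Math. Ann. \textbf{377} (2020); arXiv:1606.02218.

\bibitem[MP20]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[PP24]{PP} S.~G.~Park and M.~Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, arXiv:2410.15638.

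\bibitem[Sai88]{MHP} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{MHM} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\end{thebibliography}

\end{document}
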